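\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cs}{\mathcal C}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\chr}{char}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\title{Exact Calabi-Yau algebras, superpotentials and surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that complete exact $d$-Calabi-Yau algebras are derived from superpotentials over every field. Without completeness there is an obstruction in a Witt group. In characteristic different from two it is the only one for $d\ge5$, and suitable quantum tori show that it can be non-zero for every $d\ge3$.
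\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a field, $l=k^r$ and $d\ge3$. Following Ginzburg \cite{Gi}, a \emph{$d$-Calabi-Yau structure} on a homologically smooth DG-algebra $A$ is a class $\xi\in\HH_d(A)$ which is invertible as a morphism $\Sigma^d\RHom_{A^e}(A,A^e)\to A$. It is \emph{exact} if it lies in the image of the Connes map $B:\HC_{d-1}(A)\to\HH_d(A)$. The standard Calabi-Yau algebras are the deformed DG-preprojective algebras $\Pi=\Pi(V_c,\eta,w)$, recalled in \S\ref{s:pi}. For $d=3$ these are the Ginzburg algebras of quivers with potential. An algebra quasi-isomorphic to some $\Pi$ is said to be \emph{derived from a superpotential}.

Van den Bergh \cite{VdB} proved two theorems in characteristic zero. Complete Calabi-Yau algebras concentrated in degree zero are exact, and complete connective exact Calabi-Yau DG-algebras are derived from superpotentials. Earlier results for $d=3$ are due to Bocklandt \cite{Bo} and Segal \cite{Se}. Keller and Liu \cite{KL} extended the second theorem to morphisms, again in the complete case and in characteristic zero. In arbitrary characteristic and for $d=3$, Tomonaga \cite{To} obtained complete presentations by twisted hyperpotentials, which are more general than potentials.

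Less is known without completeness. Davison \cite{Da} showed that exactness is necessary in characteristic zero, and deduced that the group algebras of compact hyperbolic manifolds are not derived from superpotentials. Davison and Mistry \cite{Mi} constructed potentials for some other manifolds. We have not found in the literature either a general converse to Davison's theorem or a counterexample to it.

\medskip

In this paper we examine both hypotheses of Van den Bergh's second theorem. The one on the characteristic can be dropped.

\begin{theoremA}
Let $k$ be any field. A complete connective exact $d$-Calabi-Yau DG-algebra $A$ with $A/\rad A=l$ is weakly equivalent to a completed $\Pi(V_c,\eta,w)$ in which $w$ has no terms of length less than three.
\end{theoremA}

In positive characteristic exactness is no longer automatic (Example \ref{ex:p}).

Completeness cannot be dropped, but it can be replaced by a linear condition. Put $\bar A=H_0(A)$ and $C(A)=\bar A\otimes^L_A\bar A$. If $A$ is concentrated in degree zero, $C(A)$ is just a bimodule resolution of $A$. A Calabi-Yau structure makes $C(A)$ self-dual up to homotopy. We call a finite complex of free bimodules \emph{strict} if it is self-dual on the nose, by means of a symmetric pairing with constant coefficients (see \S\ref{s:strict}).

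\begin{theoremB}
Assume $\chr k\neq2$. Let $A$ be a connective $l$-DG-algebra with $\bar A$ finitely presented, and let $\xi$ be an exact $d$-Calabi-Yau structure on $A$. For $d\ge5$ the following are equivalent.
\begin{enumerate}
\item There is a quasi-isomorphism $\Pi(V_c,\eta,w)\to A$ which sends the standard Calabi-Yau structure to $\xi$.
\item $(C(A),\xi)$ is isometric to a strict complex.
\item $C(A)$ is homotopy equivalent to a bounded complex of finitely generated free bimodules, and the class $\sigma(A,\xi)$ of $(C(A),\xi)$ in $\coker(L_d(l^e)\to L_d(\bar A^e))$ is zero.
\end{enumerate}
For $d=3$ the same holds if in (1) ``quasi-isomorphism'' is replaced by ``morphism which is surjective on $H_0$ and satisfies $A\otimes^L_\Pi A\cong A$''. For all $d\ge 3$ one has $(1)\Rightarrow(2)\Leftrightarrow(3)$.
\end{theoremB}

Here $L_d$ is the Witt group of $d$-dimensional Poincar\'e complexes. Finite presentation of $\bar A$ is clearly necessary for the existence of a quasi-isomorphism as in (1).

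The obstruction does occur. Consider a quantum torus
\[
A=k\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle/(t_it_j-q_{ij}t_jt_i)_{i<j},\qquad R=\{c\in\ZZ^d\mid t^c\text{ is central}\},
\]
with $q_{ij}\in k^\ast$ and $t^c=t_1^{c_1}\cdots t_d^{c_d}$.

\begin{theoremC}
Assume $\chr k=0$. If $R\ne0$ then $A$ is exact $d$-Calabi-Yau. If $R\subset2\ZZ^d$ then $A$ is not derived from a superpotential. If $R\not\subset 2\ZZ^d$ and $d\ge5$ then it is.
\end{theoremC}

For instance the quantum torus with relations
\begin{equation}\label{e:example}
t_1t_2=-t_2t_1,\qquad t_1t_3=t_3t_1,\qquad t_2t_3=2t_3t_2
\end{equation}
has $R=2\ZZ\times0\times0$. It is thus \emph{an exact $3$-Calabi-Yau noetherian domain which is not derived from a superpotential}. The same $R$, padded with zeros, is obtained for any $d\ge3$ by taking $q_{12}=-1$, $q_{1j}=1$ for $j\ge3$, and distinct primes for the remaining $q_{ij}$.

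\medskip

Three cases of Theorem B remain open: characteristic two, the implication $(2)\Rightarrow(1)$ for $d=4$, and the question whether for $d=3$ one can obtain an actual quasi-isomorphism.

The proofs follow the pattern of surgery theory. In \S\ref{s:cyc} we attach a symmetric cycle to a cyclic homology class. In \S\ref{s:pi} we use the lower half of the generators of $A$ to build a ``degree one map'' $\Pi\to A$. The normal form used there is inspired by the Darboux theorems of \cite{BBJ,KS,VdB}, and the resulting $\Pi$ is modelled on Keller's deformed Calabi-Yau completions \cite{Ke}. In the complete case the map is an isomorphism (\S\ref{s:complete}). In general it has to be adjusted, and in \S\S\ref{s:strict}--\ref{s:B} we do this by adapting ideas of Wall \cite{Wa} and Ranicki \cite{Ra1}. In \S\ref{s:tori} we compute the obstruction for quantum tori.

\section{Notation and conventions}
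We grade homologically. Differentials are written $\delta$ and have degree $-1$, and \emph{connective} means concentrated in degrees $\ge0$. This corresponds to degrees $\le0$ in \cite{VdB}, which we quote with the numbering of the arXiv version. Commutators and flips follow the Koszul rule. Tensors are written $a'\otimes a''$, with summation understood.

All algebras are connective $l$-DG-algebras. An algebra is \emph{semi-free} if it is of the form $(T_lV,\delta)$, and every algebra has a semi-free model. Bases of $l$-bimodules are taken homogeneous and compatible with the idempotents of $l$. The basis elements of $V$ are called \emph{letters}.

For a bimodule $M$ put $M_l=M/[l,M]$ and $M_\natural=M/[A,M]$. Let $\Omega=\ker(A\otimes_lA\to A)$ and $Da=a\otimes1-1\otimes a$. The operator $D$ has degree zero and commutes with $\delta$. Define $b:\Omega_\natural\to A_l$ by $b(aDc)=[a,c]$. Then $bD=0$ and $Db=0$. If $A=T_lV$, every element of $\Omega_\natural$ has a unique expression $\sum_va_vDv$, where $v$ runs through the letters and $a_vv$ is a combination of closed paths.

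Lemma \ref{l:cycle} and all of \S\ref{s:pi} apply equally to completed tensor algebras, with all constructions completed.

\section{Cyclic homology and symmetric cycles}\label{s:cyc}
In this section $A=(T_lV,\delta)$ is semi-free.

\subsection{The cycle attached to a cyclic class}
In any characteristic the Hochschild mixed complex of $A$ is quasi-isomorphic to the one built from $A_l$, $\Omega_\natural$, $b$ and $D$ \cite[\S7.2]{VdB}. After absorbing signs, a class in $\HC_{d-1}(A)$ is therefore given by $\chi=(\chi_0,\chi_1,\dots)$, where $\chi_i$ has degree $d-1-i$, lies in $A_l$ for $i$ even and in $\Omega_\natural$ for $i$ odd, and
\begin{equation}\label{e:chi}
\delta\chi_0=b\chi_1,\qquad\delta\chi_1=D\chi_2,\qquad\delta\chi_2=b\chi_3,\quad\dots
\end{equation}
The class $B\chi$ is represented by $D\chi_0$. For $a\in A_l$ and $\alpha\in\Omega_\natural$ of the appropriate degrees, the following moves preserve \eqref{e:chi} and $B\chi$.
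\begin{itemize}
\item[(M0)] Add $\delta a$ to $\chi_0$.
\item[(M1)] Add $(b\alpha,\delta\alpha)$ to $(\chi_0,\chi_1)$.
\item[(M2)] Add $(Da,\delta a)$ to $(\chi_1,\chi_2)$.
\end{itemize}

Let $P=(A\otimes_lA)\oplus\Sigma\Omega$ be the standard bimodule resolution of $A$. Write $\varepsilon=1\otimes1$, and let $\theta a$ be the suspension of $Da$. Then $\theta:A\to P$ is a derivation of degree one, and
\[
\delta\theta a=[a,\varepsilon]-\theta\delta a.
\]
The complex $P\otimes_{A^e}P$ computes $\HH_\ast(A)$. Let $T$ be its flip. We write elements of the $T$-coinvariants as cyclic words with two factors from $P$. The operator $1+T$ sends coinvariants to symmetric tensors. For a $1$-form put
\[
\Theta(aDc)=(-1)^{|a|}\theta a\cdot\theta c .
\]
This is well defined on $\Omega_\natural$. Indeed, it is the result of applying to the suspension $(-1)^{|a|}a\theta c$ the derivation which extends $\theta$ and satisfies $\theta^2=0$. Note that $\Theta D=0$.

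\begin{lemma}\label{l:cycle}
If $\chi$ satisfies the first two equations in \eqref{e:chi}, then
\[
\Xi(\chi)=(1+T)(\varepsilon\cdot\theta\chi_0-\Theta\chi_1)
\]
is a symmetric cycle representing the same Hochschild class as $D\chi_0$. It is unchanged by (M2). The moves (M0) and (M1) subtract from it $\delta(1+T)(\varepsilon\cdot\theta a)$ and $\delta(1+T)\Theta\alpha$ respectively.
\end{lemma}
\begin{proof}
In the coinvariants we have $\varepsilon[a,\varepsilon]=0$ and
\[
(-1)^{|a|}[a,\varepsilon]\theta c-\theta a[c,\varepsilon]
=-\varepsilon\bigl((-1)^{|a|}[a,\theta c]+[\theta a,c]\bigr)=-\varepsilon\cdot\theta[a,c].
\]
Hence
\[
\delta(\varepsilon\cdot\theta a)=-\varepsilon\cdot\theta\delta a,\qquad
\delta\Theta\alpha=\Theta\delta\alpha-\varepsilon\cdot\theta b\alpha .
\]
It follows that $\delta(\varepsilon\cdot\theta\chi_0-\Theta\chi_1)=-\Theta D\chi_2=0$, and the claims about the moves follow as well. The augmentation $P\otimes_{A^e}P\to A\otimes_{A^e}P$ sends $\Xi(\chi)$ to $\theta\chi_0$.
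\end{proof}

\subsection{Linearization}
Put $\Lambda=\bar A^e$. We use the model
\[
C=C(A)=\bar A\otimes_AP\otimes_A\bar A .
\]
The bimodule $C_0$ is generated by $\varepsilon$, and $C_{j+1}$ is freely generated by $\theta V_j$. In $C$ we have $\theta(avc)=a(\theta v)c$ if $a,c\in A_0$ and $|v|>0$. Moreover $\theta$ kills every word with two letters of positive degree. For a morphism $f:A'\to A$ of semi-free algebras we write $C(f):\bar A\otimes_{\bar A'}C(A')\otimes_{\bar A'}\bar A\to C(A)$ for the induced map.

\begin{lemma}\label{l:adjust}
Assume $\chr k\ne2$. Every symmetric cycle in $C\otimes_\Lambda C$ which is homologous to the image of $\Xi(\chi)$ is equal to the image of $\Xi(\chi')$, for some $\chi'$ obtained from $\chi$ by (M0) and (M1).
\end{lemma}
\begin{proof}
By averaging, the difference of the two cycles is $\delta(1+T)\zeta$ with $|\zeta|=d+1$. Up to the flip, each component of $\zeta$ lies in $C_0\otimes_\Lambda C_{d+1}$ or in some $C_i\otimes_\Lambda C_j$ with $i\ge2$ and $j\ge1$. These spaces are spanned by the images of $\varepsilon\cdot\theta(avc)$ and of $\Theta(avc\,Dv')$ respectively, with $a,c\in A_0$ and $|v|>0$. Now apply Lemma \ref{l:cycle}.
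\end{proof}

We also need an analogue of the Hurewicz theorem.

\begin{lemma}\label{l:hur}
Let $f:A'\to A$ be a morphism of semi-free algebras which is bijective on $H_0$.
\begin{enumerate}
\item If $\cone C(f)$ has no homology in degrees $\le j$, then $f$ extends to a quasi-isomorphism $A'\langle W\rangle\to A$, where the adjoined generators $W$ have degrees $\ge j$.
\item If $C(f)$ is a quasi-isomorphism, so is $f$.
\end{enumerate}
Moreover, a homologically smooth algebra with finitely presented $H_0$ has a semi-free model with finitely many generators in each degree.
\end{lemma}
\begin{proof}
Suppose that $i$ is the lowest degree in which $\cone f$ has homology, so $i\ge1$. Killing homology degree by degree gives a quasi-isomorphism $A'\langle W\rangle\to A$ with $W$ in degrees $\ge i$. For $W_i$ we may take any set of bimodule generators of $H_i(\cone f)$.

The degree $i$ part of $A'\langle W\rangle/A'$ is $A'_0W_iA'_0$. The boundaries of the words of degree $i+1$ without a letter from $W_{i+1}$ reduce the coefficients from $A_0'$ to $\bar A$. This includes words with two letters from $W_1$, because $\delta W_1\subset\delta A'_1$. Hence
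\[
H_i(\cone f)=\coker(\bar AW_{i+1}\bar A\to\bar AW_i\bar A)=H_{i+1}(\cone C(f)).
\]
This gives (1) and (2).

If $A'$ has finitely many generators and $A$ is smooth, then $H_{i+1}(\cone C(f))$ is the lowest homology of a perfect complex. So $W_i$ may be taken finite. For the last claim, start with an $A'$ given by a finite presentation of $\bar A$ and iterate.
\end{proof}

\section{Deformed DG-preprojective algebras}\label{s:pi}
\subsection{The definition}
Let $V_c$ be a finite dimensional $l$-bimodule in degrees $[0,d-2]$. Let $\lambda=\lambda'D\lambda''$, with $\lambda',\lambda''\in V_c$, be a $1$-form of degree $d-2$ such that $\eta=b\lambda\in(V_c\otimes_lV_c)_l$ is non-degenerate. If $\chr k\ne2$, every non-degenerate anti-symmetric $\eta$ of degree $d-2$ is of this form.

A \emph{deformed DG-preprojective algebra} $\Pi(V_c,\eta,w)$ is a DG-algebra $T_l(V_c\oplus lz)$, with $z$ an $l$-central element of degree $d-1$, such that $\delta$ preserves $T_lV_c$ and
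\begin{equation}\label{e:ham}
\delta z=\eta,\qquad Dw=\delta\eta'\cdot D\eta'',\qquad\delta w=0
\end{equation}
for the element $w\in(T_lV_c)_\natural$ of degree $d-3$. The second equation expresses $\delta|_{V_c}$ through the circular derivatives of $w$, that is, $\delta=\{w,-\}$. The third then reads $\{w,w\}=0$. Up to the normalization of signs, this is the definition of \cite[\S10.2]{VdB} in a form suited to any characteristic.

The Leibniz rule gives $\delta\lambda=\delta\eta'\cdot D\eta''+(-1)^{|\lambda'|}D(\lambda'\delta\lambda'')$. So the second equation in \eqref{e:ham} is equivalent to
\begin{equation}\label{e:u}
\delta\lambda=Du,\qquad\text{where }u=w+(-1)^{|\lambda'|}\lambda'\delta\lambda''.
\end{equation}
Apply the contraction $aDc\mapsto(-1)^{|a|}a\delta c$ to \eqref{e:u}. This gives $\delta u=-(-1)^{|\lambda'|}\delta\lambda'\delta\lambda''$, and hence $\delta w=2\delta u$.

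By \eqref{e:u}, Lemma \ref{l:cycle} applies to $(z,\lambda,u)$. The resulting cycle is
\begin{equation}\label{e:XiPi}
\Xi_\Pi=\varepsilon\otimes\theta z+\theta z\otimes\varepsilon-(-1)^{|\eta'|}\theta\eta'\otimes\theta\eta''.
\end{equation}
It has constant coefficients and is non-degenerate. Its class is the \emph{standard Calabi-Yau structure} on $\Pi$.

\subsection{The comparison morphism}
Let $A=(T_lV,\delta)$. Write $V=X\oplus Y\oplus W$, where the three summands are the parts of degree less than, equal to and greater than $(d-2)/2$. Thus $Y=0$ if $d$ is odd. Note that $\delta(X\oplus Y)\subset T_lX$. Put $N=A_0YA_0$.

For $1$-forms of degree $d-2$ we write $\alpha\sim\alpha'$ if $\alpha-\alpha'$ is a sum of terms $Da$ and $aDx$ with $x\in X$. We identify $N\cdot DY\subset\Omega_\natural$ with $N\otimes_{A_0^e}N$, and denote the flip of the latter by $\tau$.

\begin{lemma}\label{l:reduce}
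We have $cDv\sim0$ for $c\in T_lX$, and $(1+\tau)\mu\sim0$ for $\mu\in N\cdot DY$. Using (M2) we can bring $\chi_1$ into the form
\begin{equation}\label{e:normal}
\chi_1=\sum_{x\in X}a_xDx+\mu,\qquad\mu\in N\cdot DY,
\end{equation}
where $\mu$ may be replaced by any $\mu'\in N\cdot DY$ with $\mu'\sim\mu$.
\end{lemma}
\begin{proof}
The first two claims follow by expanding $D(cv)$ and $D(nn')$ for $n,n'\in N$. Let $cDv$ be a monomial of degree $d-2$ with $v\notin X$. For degree reasons either $c\in T_lX$, or $v\in Y$ and $c\in N$. This gives the rest.
\end{proof}

\begin{proposition}\label{p:compare}
Assume that $X$ and $Y$ are finite dimensional. Let $\chi$ satisfy \eqref{e:chi} and \eqref{e:normal}, with $\mu\in Y\cdot DY$ and $b\mu$ non-degenerate on $Y$. Put
\[
V_c=X\oplus Y\oplus X^\ast,\qquad\lambda=\sum_xx^\ast Dx+\mu,\qquad\eta=b\lambda,
\]
where $|x^\ast|=d-2-|x|$. Then there are a deformed DG-preprojective algebra $\Pi=\Pi(V_c,\eta,w)$ and a morphism $f:\Pi\to A$ such that
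\[
f|_{X\oplus Y}=\mathrm{id},\qquad f(x^\ast)=a_x,\qquad f(z)=\chi_0 .
\]
In particular $f$ sends $\Xi_\Pi$ to $\Xi(\chi)$.
\end{proposition}
\begin{proof}
The displayed formulas define $f$ as a map of graded algebras, and $f(\lambda)=\chi_1$. We have to construct the differential. Let $A'=T_l(X\oplus Y)$, a sub-DG-algebra of $A$.

The form $D\chi_2=\delta\chi_1$ involves no $Dv$ with $v\in W$. A word of degree $d-3$ contains at most one letter from $W$. A cyclic word which contains such a letter $v$ can therefore be recovered from the coefficient of $Dv$ in its derivative. It follows that the image $u$ of $\chi_2$ in $A_\natural$ lies in the direct summand $A'_\natural$. Since $\delta\chi_2=b\chi_3$ is a sum of commutators, $\delta u=0$.

On $X\oplus Y$ we keep the differential of $A$, and we put $\delta z=b\lambda$. The equation $\delta\lambda=Du$ requires
\begin{equation}\label{e:xstar}
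\sum_x\delta x^\ast\cdot Dx=Du-\delta\mu-\sum_x(-1)^{|x^\ast|}x^\ast D(\delta x).
\end{equation}
The right hand side involves only $DX$ and $DY$, and the coefficients of $DY$ lie in $A'$. Its image under $f$ is $\sum_x\delta a_x\cdot Dx$, because $\delta\chi_1=Du$. As $f$ is injective on $A'$, the coefficients of $DY$ vanish. Thus \eqref{e:xstar} defines $\delta x^\ast$, and $f(\delta x^\ast)=\delta a_x$. Also $f(\delta z)=b\chi_1=\delta\chi_0$.

The derivation $\delta^2$ vanishes on $A'$. Hence
\[
\sum_x\delta^2x^\ast\cdot Dx=\delta^2\lambda=D\delta u=0,\qquad\delta^2z=b\delta\lambda=bDu=0 .
\]
So $\delta^2=0$. Define $w$ by \eqref{e:u}. Then $\delta w=2\delta u=0$, and \eqref{e:ham} holds.
\end{proof}

\section{The complete case}\label{s:complete}
\begin{proof}[Proof of Theorem A]
We use the following facts from \cite{VdB}, none of which depends on the characteristic. We may replace $A$ by a minimal model, that is, by a completed $(T_lV,\delta)$ with $V$ in degrees $\ge0$ and $\delta$ without constant or linear terms (Corollaries A.5.5 and D.4). As $A$ is smooth, $l\otimes_AP\otimes_Al=l\oplus\Sigma V$ is finite dimensional. A non-degenerate cycle in $P\otimes_{A^e}P$ has non-degenerate constant part (Lemma 11.1.3).

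Choose $\chi$ with $B\chi$ non-degenerate and put it in the form \eqref{e:normal}. Write $\mu=\mu_0+\mu_1+\cdots$, where $\mu_j$ involves $j$ letters of degree zero. The $\theta Y\otimes\theta Y$ component of the constant part of $\Xi(\chi)$ shows that $\eta_0=b\mu_0$ is non-degenerate on $Y$.

Suppose $\mu_j$ is the first non-zero term with $j\ge1$. Let $\beta:Y\to N$ be an $l$-bimodule map whose values involve $j$ letters of degree zero. By Lemma \ref{l:reduce}, the substitution $y\mapsto y+\beta(y)$ changes $\mu$, up to $\sim$, by
\[
\beta(\eta_0')D\eta_0''+\text{terms of higher order}.
\]
Since $\eta_0$ is non-degenerate, we can choose $\beta$ so that this cancels $\mu_j$. The successive substitutions and moves (M2) converge. We may therefore assume $\mu=\mu_0$.

Proposition \ref{p:compare} now gives $f:\Pi\to A$. Consider the induced linear map
\[
l\oplus\Sigma(V_c\oplus lz)\to l\oplus\Sigma V .
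\]
It sends the non-degenerate tensor \eqref{e:XiPi} to the constant part of $\Xi(\chi)$, which is also non-degenerate. So it is surjective. It is the identity in degrees $\le d/2$, and on both sides the degrees $j$ and $d-j$ have the same dimension. So it is bijective, and $f$ is an isomorphism of complete algebras.

Finally, $\delta$ has no constant or linear terms. By \eqref{e:ham} the components of $w$ of length at most two are killed by $D$, and hence by $\delta$. We may discard them.
\end{proof}

\begin{example}\label{ex:p}
The other theorem of \cite{VdB}, that complete Calabi-Yau algebras are exact, fails in every characteristic $p>0$. The mechanism is familiar from \cite{BT,La}.

The Ginzburg algebra of $x_1[x_2,x_3]-x_1^{2p}/2p$ and its cycle \eqref{e:XiPi} are defined over $\ZZ$. Reducing modulo $p$ and completing gives a $3$-Calabi-Yau DG-algebra. Give $x_i,x_i^\ast,z$ the weights $1,2,3$. The associated graded is then the usual resolution of $k[x_1,x_2,x_3]$. So the homology is concentrated in degree zero, where it equals
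\[
A=k\langle\!\langle x_1,x_2,x_3\rangle\!\rangle/([x_1,x_2],\,[x_1,x_3],\,[x_2,x_3]-x_1^{2p-1}).
\]
Suppose $A$ is exact. By Theorem A it is the Jacobi algebra of a potential in three variables. After abelianizing and changing coordinates, $(x_1^{2p-1})$ is the Jacobian ideal of a power series $g=\sum_ig_i(x_2,x_3)x_1^i$. The coefficient of $x_1^{2p-2}$ in $\partial g/\partial x_1$ must vanish, so $g_{2p-1}=0$. But then $x_1^{2p-1}$ has coefficient zero in all three partial derivatives. Hence the Jacobian ideal lies in $(x_1^{2p})$, a contradiction.
\end{example}

\section{Strict Poincar\'e complexes}\label{s:strict}
From now on $\chr k\ne2$. A \emph{free bimodule} is one of the form $\bar A\otimes_lE\otimes_l\bar A$, and we write $(-)^D=\Hom_\Lambda(-,\Lambda)$.

A \emph{Poincar\'e complex} is a bounded complex $H$ of finitely generated free bimodules, together with a $T$-invariant class in $H_d(H\otimes_\Lambda H)$ which induces a homotopy equivalence $\Sigma^dH^D\to H$. An \emph{isometry} is a homotopy equivalence preserving the classes. We call $H$ \emph{strict} if $H=\bar A\otimes_lE\otimes_l\bar A$ as a graded bimodule and the class is given by a cycle $\xi_H$ which is a non-degenerate symmetric element of $(E\otimes_lE)_l$. A strict complex carries a perfect pairing compatible with the differential. By \eqref{e:XiPi}, $C(\Pi)$ is strict.

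We write $L_d(\Lambda)$ for Ranicki's cobordism group of Poincar\'e complexes \cite[\S\S1,3]{Ra1}. Since $2$ is invertible, it agrees with Balmer's Witt group \cite{Ba}. We use three standard facts.
\begin{itemize}
\item A strict complex has class zero if it has a Lagrangian subcomplex, i.e.\ one which is a graded summand and equals its own orthogonal.
\item Conversely, a Poincar\'e complex of class zero is isometric to a mapping cone $L\oplus\Sigma^dL^D$ with the hyperbolic pairing (\cite[Prop.~1.15]{Ra1}, \cite[Thm~3.5]{Ba}). Such a cone is strict.
\item As $l^e$ is semisimple, $L_d(l^e)$ is zero for $d$ odd. For $d$ even its elements are represented by forms concentrated in degree $d/2$.
\end{itemize}

\begin{lemma}\label{l:witt}
A Poincar\'e complex $C$ is isometric to a strict one if and only if its class lies in the image of $L_d(l^e)\to L_d(\Lambda)$.
\end{lemma}
\begin{proof}
Let $H$ be strict. If $d$ is odd, then $H_{<d/2}$ is a Lagrangian subcomplex. If $d=2m$, then $H_{<m}$ and the diagonal copy of $H_m$ span a Lagrangian subcomplex of $H\perp(-H_m)$. The form $H_m$ is induced from $l^e$, so one implication follows.

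For $d$ odd the converse is the second fact above. Let $d=2m$, and suppose that $C$ has the class of a form $G$ in degree $m$ induced from $l^e$. Then $C\perp(-G)$ is isometric to a strict complex. Adding $G$, we get a strict complex $H$ isometric to $C\perp(-G)\perp G$.

The diagonal gives a chain map $j:G\to H$, with adjoint $j^\ast:H\to G^\ast=\Sigma^dG^D$. The composite $j^\ast j$ is null-homotopic. Since $G$ is concentrated in one degree, it is zero. The total complex $H'$ of $G\to H\to G^\ast$ is strict, with the hyperbolic pairing between the outer terms.

The map $C\to H$ is killed by $j^\ast$ up to homotopy. It therefore lifts to the subcomplex of $H'$ formed by $H$ and $G^\ast$. The resulting map $C\to H'$ is a homotopy equivalence, because $j$ is a Lagrangian of $(-G)\perp G$. It preserves the pairings, because $G^\ast$ is orthogonal to itself and to $H$.
\end{proof}

\section{Proof of Theorem B}\label{s:B}
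The class $\xi$ is $T$-invariant by \cite[Prop.~C.1]{VdB}, and Lemma \ref{l:witt} gives $(2)\Leftrightarrow(3)$.

For a morphism $f:\Pi\to A$, the map $C(f)$ is obtained from $A\otimes^L_\Pi A\to A$ by applying $\Lambda\otimes^L_{A^e}-$. This functor detects quasi-isomorphisms between complexes which are bounded below. So $C(f)$ is a homotopy equivalence if and only if $A\otimes^L_\Pi A\cong A$. Since $C(\Pi)$ is strict, either version of (1) implies (2).

Now assume (2) and $d\neq4$. By Lemma \ref{l:hur} we may take $A=(T_lV,\delta)$ with all $V_j$ finite dimensional. Let $g:H\to C=C(A)$ be an isometry with $H$ strict. Put
\[
n=\lfloor(d-1)/2\rfloor,\qquad m=\lfloor d/2\rfloor .
\]
We will modify $H$ and the model of $A$ until $g$ is of the form $C(f)$.

\subsection{Matching the lower halves}
We first arrange that \emph{$H_{\le n}=C_{\le n}$ and $g$ is the identity on this subcomplex}.

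Let $Z$ be a shift of the cone of the identity of a finitely generated free bimodule. We may add to $H$ the contractible strict complex $Z\oplus\Sigma^dZ^D$, extending $g$ by any chain map on $Z$ and by zero on its dual. In this way we make $g$ surjective in degrees $\le n+1$.

The kernel $K$ of $H_{\le n}\to C_{\le n}$ is then a bounded complex of stably free bimodules with homology only in degree $n$. Thus $K=K'\oplus\Sigma^nU$, with $K'$ contractible and $U$ stably free. The extension class $C_{\le n}\to\Sigma K\simeq\Sigma^{n+1}U$ vanishes for degree reasons. Hence
\[
H_{\le n}=C_{\le n}\oplus K'\oplus\Sigma^nU
\]
as complexes, and $g$ is the projection onto the first summand.

Since $2n<d$, the subcomplex $K'$ is isotropic. The maps $H\leftarrow K'^\perp\to K'^\perp/K'$ are homotopy equivalences compatible with the pairings, and $g$ kills $K'$. We replace $H$ by $K'^\perp/K'$. This does not affect the form in degree $d/2$. By adding one more $Z\oplus\Sigma^dZ^D$, with $Z$ in degrees $n+1,n$ and mapping to zero, we make $U$ free. Now $H_{\le n}=C_{\le n}\oplus\Sigma^nU$ is free, and taking dual bases in degrees $\ge d-n$ shows that $H$ is strict.

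For each basis element of $U$ adjoin to $A$ letters $v,v'$ with $|v'|=n$ and $\delta v'=v$. This gives another model of $A$. It adds to $C$ a contractible summand $U\to U$ in degrees $n+1,n$. The projection $H_n\to U$ extends to a chain map from $H$ to this summand. Adding this chain map to $g$ achieves our aim.

\subsection{Matching the middle degree}
If $d$ is odd then $m=n$. If $d$ is even then $m=n+1\ge3$, and we now arrange that \emph{$H_{\le m}=C_{\le m}$, that $g$ is the identity there, and that the chosen basis of $H_m$ is $\theta V_{m-1}$}.

Let $X=V_{\le m-2}$. Let $Y$ be a copy of the $l$-bimodule which generates $H_m$, placed in degree $m-1$. For each basis element $y$ choose $\tilde y\in A_0V_{m-1}A_0$ with $\theta\tilde y=g(y)$ in $C$. Put $A'=T_l(X\oplus Y)$ with $\delta y=\delta\tilde y\in T_lX$, and map $A'$ to $A$ by $y\mapsto\tilde y$.

This morphism is bijective on $H_0$, because $V_0\oplus V_1\subset X$. Its linearization is $g|_{H_{\le m}}$, whose cone is homotopy equivalent to $H/H_{\le m}$. By Lemma \ref{l:hur} it extends to a quasi-isomorphism $A'\langle W\rangle\to A$ with $W$ in degrees $\ge m$.

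The complex $H$ is obtained from $H_{\le m}$ by attaching free bimodules. So $g$ lifts, up to homotopy, to a map $H\to C(A'\langle W\rangle)$ which is the identity on $H_{\le m}$. We replace $A$ by $A'\langle W\rangle$ and $g$ by this lift.

For both parities we now have $V=X\oplus Y\oplus W$ as in \S\ref{s:pi}. The spaces $X$ and $Y$ are finite dimensional, and $H_{\le m}=C_{\le m}$ is generated by $\varepsilon$, $\theta X$ and $\theta Y$.

\subsection{Normalizing the cyclic class}
Write $\xi=B\chi$. By Lemma \ref{l:adjust} we may assume
\begin{equation}\label{e:equal}
\Xi(\chi)=(g\otimes g)(\xi_H)\qquad\text{in }C\otimes_\Lambda C .
\end{equation}
By Lemma \ref{l:reduce} we may also assume \eqref{e:normal}, since (M2) preserves $\Xi(\chi)$. If $d$ is odd then $\mu=0$. If $d$ is even, we show that $\mu$ can be made constant without disturbing \eqref{e:equal}.

The component of $\Xi(\chi)$ in $C_m\otimes_\Lambda C_m$ is $-(1+T)\Theta\mu$. Up to a sign this is $(1-\tau)\bar\mu$, where the bar denotes reduction of the coefficients from $A_0$ to $\bar A$. By \eqref{e:equal} it is the middle component of $\xi_H$. Hence
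\[
(1-\tau)\bar\mu=(1-\tau)\mu_0
\]
for some $\mu_0\in Y\cdot DY$ with $b\mu_0$ non-degenerate. Subtracting $\frac12(1+\tau)(\mu-\mu_0)\sim0$ from $\mu$, we may assume $\bar\mu=\mu_0$.

The kernel of $A_0\to\bar A$ is generated by $\delta V_1$. So $\mu-\mu_0$ is a linear combination of terms of the following type. Take a monomial $\alpha=c_1yc_2Dy'$, with $y,y'\in Y$, such that $c_1c_2$ contains one letter $\rho\in V_1$ and otherwise only letters of degree zero. Then replace $\rho$ by $\delta\rho$.

Up to sign, such a term is one of the three summands of $\delta\alpha$. The other two are $\sim0$ by Lemma \ref{l:reduce}, because $\rho$, $\delta y$ and $\delta y'$ lie in $T_lX$. Moreover $\Theta\alpha$ vanishes in $C\otimes_\Lambda C$, as $c_1yc_2$ has two letters of positive degree. So moves (M1) and (M2) remove these terms and preserve \eqref{e:equal}. We may therefore assume $\mu=\mu_0$.

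\subsection{Completion of the proof}
Proposition \ref{p:compare} yields $f:\Pi\to A$ sending the standard Calabi-Yau structure to $\xi$. It is surjective on $H_0$, since $V_0\subset X$. Let $H'$ be the source of $C(f)$.

The strict complexes $H'$ and $H$ coincide in degrees $\le m$, and they have the same form in degree $d/2$. Using dual bases, we identify them as graded bimodules in such a way that $\Xi_\Pi=\xi_H$. The maps $C(f)$ and $g$ are both the identity in degrees $\le m$. By \eqref{e:equal} they send $\xi_H$ to the same element. Comparing the components in $C_j\otimes_\Lambda C_{d-j}$ for $j<d/2$, we find $C(f)=g$ as graded maps.

The differentials of $H'$ and $H$ agree on elements of degree $\le m$. By self-duality they also agree on elements of degree $\ge d-m+1$. If $d$ is odd there remains degree $m+1$, where both are equal to $\delta_C\circ g$. Thus $H'=H$ as complexes, and $C(f)=g$ is a homotopy equivalence. This proves the theorem for $d=3$.

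If $d\ge5$, then $f$ is an isomorphism in degrees $0$ and $1$, hence on $H_0$. By Lemma \ref{l:hur} it is a quasi-isomorphism.\qed

\begin{remark}
For $d=3$ let $I$ be the kernel of $H_0(\Pi)\to\bar A$. Then
\[
I/I^2=H_1(\bar A\otimes^L_\Pi\bar A)=H_1(\bar A\otimes_A^L\bar A)=0 .
\]
So when the obstruction vanishes, $\bar A$ is the quotient of a Jacobi algebra by an idempotent ideal. We do not know whether this ideal can always be made zero.
\end{remark}

\section{Quantum tori}\label{s:tori}
In this section $\chr k=0$, $l=k$, and $A$ is a quantum torus with its $\ZZ^d$-grading.

\subsection{Calabi-Yau structures}
The bimodule automorphisms $u_i:x\otimes y\mapsto xt_i\otimes t_i^{-1}y$ of $A\otimes A$ commute. They make $A\otimes A$ a free $k[u_1^{\pm1},\dots,u_d^{\pm1}]$-module with basis $(t^n\otimes1)_{n\in\ZZ^d}$. So the Koszul complex $K$ of the $u_i-1$ is a free bimodule resolution of $A$. Each homogeneous component $K(n)$, $n\in\ZZ^d$, is a copy of the cellular chain complex of $\mathbb R^d$ with its standard cubulation.

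The dual of $u_i$ is $u_i^{-1}$, so $\Sigma^dK^D\cong K$. This gives a $d$-Calabi-Yau structure $\xi_0$ of degree $0\in\ZZ^d$. Consequently $\HH_d(A)=Z(A)\xi_0$ and $\HH_{d+1}(A)=0$. The units of $A$ are the non-zero multiples of monomials. Hence the Calabi-Yau structures are the classes $\kappa t^c\xi_0$ with $\kappa\in k^\ast$ and $c\in R$.

\begin{lemma}\label{l:exact}
If $0\ne c\in R$ then $t^c\xi_0$ is exact.
\end{lemma}
\begin{proof}
By Goodwillie's theorem \cite[\S4.1]{Lo}, the action of a derivation on cyclic homology becomes zero after composition with the periodicity operator $S$. In degree $c$ some Euler derivation acts by a non-zero scalar, so $S=0$ in that degree. The Connes sequence then embeds $\HC_d(A)_c$ in $\HH_{d+1}(A)=0$. It follows that $B$ maps onto $\HH_d(A)_c$.
\end{proof}

\subsection{The even case}
We detect the obstruction by bounded algebra. Let $\Cs(\ZZ^j)$ be the category of $\ZZ^j$-graded vector spaces with finite dimensional components, whose morphisms are the linear maps moving the grading by a bounded amount. We equip $\Cs(\ZZ^d\times\ZZ^j)$ with the duality
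\[
(M^\ast)_{(x,y)}=(M_{(x,-y)})^\ast .
\]
Let $L^{-\infty}$ denote the ultimate lower $L$-groups of an additive category with duality. They receive a natural map from the ordinary $L$-groups. We quote two results.
\begin{itemize}
\item[(a)] A Karoubi filtration $\mathcal A\subset\mathcal U$ which is stable under the duality gives a long exact sequence relating the $L^{-\infty}$-groups of $\mathcal A$, $\mathcal U$ and $\mathcal U/\mathcal A$ \cite[\S4]{CP}.
\item[(b)] Tensoring with the cellular chain complex of $\mathbb R^d$, equipped with Poincar\'e duality, is an isomorphism from the Witt group $W(k)$ to $L_d^{-\infty}(\Cs(\ZZ^d))$ \cite[\S\S14,17]{Ra2}.
\end{itemize}
For $j\ge1$ let $\mathcal U=\Cs(\ZZ^d\times\ZZ^j)$, and let $\mathcal A$ consist of the objects on whose support $y_j$ is bounded. Then $\mathcal A$ is equivalent to $\Cs(\ZZ^d\times\ZZ^{j-1})$. The quotient $\mathcal U/\mathcal A$ is the product of the categories of germs at $y_j=+\infty$ and at $y_j=-\infty$. The duality interchanges these two factors, so the $L^{-\infty}$-groups of the quotient vanish. By (a), (b) and induction, the inclusion of $\ZZ^d\times0$ induces
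\begin{equation}\label{e:bounded}
W(k)\cong L_d^{-\infty}(\Cs(\ZZ^d))\cong L^{-\infty}_d(\Cs(\ZZ^d\times\ZZ^d)).
\end{equation}

\begin{proposition}\label{p:even}
If $c\in R\cap2\ZZ^d$ and $\kappa\in k^\ast$, then $\sigma(A,\kappa t^c\xi_0)\ne0$.
\end{proposition}
\begin{proof}
We view $A\otimes A$ as an object of $\Cs(\ZZ^d\times\ZZ^d)$ by placing $t^a\otimes t^b$ at the point $(a-b,a+b)$. Bimodule maps are bounded, so this defines a functor on finitely generated free bimodules.

The functor commutes with the dualities. The identification sends $\phi\in M^D$ to $(\mathrm{tr}\otimes\mathrm{tr})\circ\phi$, where $\mathrm{tr}$ is the coefficient of $1$. On tensors it is given by
\begin{equation}\label{e:expand}
p\otimes p'\longmapsto\sum_{a,b}t^a\,p\,t^b\otimes(t^b)^{-1}p'\,(t^a)^{-1},
\end{equation}
which commutes with the flip. By \eqref{e:bounded} we obtain a homomorphism
\[
\Phi:L_d(A^e)\to W(k).
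\]

We claim that $\Phi$ kills the image of $L_d(k)$. A constant form pairs the point $(x,y)$ only with $(x,-y)$. It is thus the sum of a hyperbolic form and an orthogonal sum of forms indexed by points of $\ZZ^d\times0$. Split the latter into two half spaces. Each half has class zero by an Eilenberg swindle.

Now represent $\kappa t^c\xi_0$ by a symmetric cycle in $K\otimes_{A^e}K$ which is homogeneous of degree $c$. By \eqref{e:expand} it pairs $K(n)$ only with $K(c-n)$. Order $\ZZ^d$ lexicographically. The subcomplexes $\bigoplus_{n>c/2}K(n)$ and $\bigoplus_{n<c/2}K(n)$ together form a hyperbolic orthogonal summand. So $K$ has the same class as $K(c/2)$.

The complex $K(c/2)$ lies over $\ZZ^d\times\{c/2\}$, and a bounded isomorphism moves it to $\ZZ^d\times0$. There it is the cellular chain complex of a cubulation of $\mathbb R^d$. By the acyclic carrier argument, every bounded chain endomorphism of this complex is boundedly homotopic to a scalar. Its Poincar\'e structure is therefore a non-zero multiple of the standard one. By (b), $\Phi(K,\kappa t^c\xi_0)$ is the class of a form of rank one, which is non-zero in $W(k)$.
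\end{proof}

\subsection{The odd case}
\begin{proposition}\label{p:odd}
If $c\in R$ and $c\notin2\ZZ^d$, then $(K,t^c\xi_0)$ is isometric to a strict complex.
\end{proposition}
\begin{proof}
After a monomial change of coordinates we may assume $c=2a+\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. Let $S\subset A$ be the quantum affine space generated by the $t_i$, and consider the $S$-bimodule $M=t^aS=St^a$. Its localization $A\otimes_SM\otimes_SA$ is $A$.

Twisting the Koszul resolution of $S$ gives a minimal graded free resolution $F$ of $M$. It has one generator $f_J$ for each $J\subset\{1,\dots,d\}$, of homological degree $|J|$ and of degree $a+\mathbf 1_J\in\ZZ^d$. The dual of $F$ is again a twisted Koszul complex. So $\Ext^j_{S^e}(M,S^e)$ vanishes for $j\ne d$, and $M'=\Ext^d_{S^e}(M,S^e)$ is a free left $S$-module on one generator of degree $-a-\mathbf1$.

The module $M'$ embeds in its localization $\Ext^d_{A^e}(A,A^e)$, which $\xi_0$ identifies with $A$. For degree reasons its image is $t^{-a-\mathbf1}S$. Since $c-a-\mathbf 1=a$, the class $t^c\xi_0$ restricts to an isomorphism $M'\to M$. It is therefore the image of a non-degenerate cycle in $F\otimes_{S^e}F$ of degree $c$.

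The group $H_d(F\otimes_{S^e}F)=\Hom_{S^e}(M',M)$ embeds in $\HH_d(A)$, on which $T$ acts trivially. So we may take this cycle to be symmetric. Its terms are of the form $sf_Js'\otimes f_{J'}$ with $|J|+|J'|=d$ and
\[
\deg(ss')+\mathbf1_J+\mathbf1_{J'}=\mathbf1 .
\]
This forces $s$ and $s'$ to be constants. As $F$ is minimal, the constant tensor so obtained is non-degenerate. Hence $A\otimes_SF\otimes_SA$ is a strict complex isometric to $(K,t^c\xi_0)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The first claim is Lemma \ref{l:exact}. The last follows from Lemma \ref{l:exact}, Proposition \ref{p:odd} and Theorem B.

Suppose $R\subset2\ZZ^d$ and that $A$ is quasi-isomorphic to some $\Pi$, with any number of vertices. Since $A$ is a domain, one vertex idempotent maps to $1$ and the others map to $0$. So $C(\Pi)$ is a resolution of $A$ which is strict over $k$. Its duality is a Calabi-Yau structure on $A$, necessarily of dimension $d$. It is thus of the form $\kappa t^c\xi_0$ with $c\in R$. By Lemma \ref{l:witt} we get $\sigma(A,\kappa t^c\xi_0)=0$, which contradicts Proposition \ref{p:even}.
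\end{proof}

\begin{remark}
The groups $L^{-\infty}$ are unchanged by idempotent completion, so $\Phi$ is also defined on Poincar\'e complexes of finitely generated projective bimodules. Hence the algebra \eqref{e:example} has no strictly self-dual projective resolution of length three, since the lower half of such a resolution would be a Lagrangian. Ginzburg also allows potentials on arbitrary finitely generated formally smooth algebras in place of path algebras. When the corresponding DG-algebra is concentrated in degree zero, it has a resolution of this kind \cite[\S5.1]{Gi}. So \eqref{e:example} is not a superpotential algebra in this wider sense either.
\end{remark}

\end{document}
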